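\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Witt}{{\mathbb W}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tm}{{\times}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\title{Genus one fibrations on generic Kummer surfaces of every degree and characteristic}
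\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J27; Secondary 14J28, 11H56}

\begin{document}

\begin{abstract}
Let $X$ be the Kummer surface of an abelian surface with endomorphism ring $\Z$ and a primitive polarization of any self-intersection $2d$, over an algebraically closed field of any characteristic. We classify the genus one fibrations on $X$, with or without section, modulo $\Aut(X)$. They are described by the dominant vectors of norm $4d$ in a fixed list of nineteen lattices of rank $16$. For a Jacobian in characteristic different from $2$ there are $896$ fibrations. Under the equivalence used by Kumar they form $38$ classes: his $25$ classes with section, and $13$ without. We also find the asymptotic number of fibrations with section and, in characteristic different from $2$, the exact set of $d$ for which Mordell-Weil rank $15$ occurs.
\end{abstract}

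\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic $p\geq 0$. A genus one fibration on a K3 surface $X$ is a morphism $X\to\Proj^1$ with connected fibers of arithmetic genus $1$, considered up to automorphisms of the base. It need not have a section. Passing to the class of a fiber identifies these fibrations with the primitive nef classes of square zero in the N\'eron-Severi lattice $\NS(X)$; see \cite{PSS}, and \cite{RS} for $p>0$.

Over $\C$, Sterk \cite{St} showed that $\Aut(X)$ has finitely many orbits on the set of fibrations, and Lieblich and Maulik \cite{LM} extended this to odd characteristic. Listing the orbits is a separate problem, usually treated one lattice at a time. Kumar \cite{Ku} considered the Kummer surface of the Jacobian of a very general genus $2$ curve in characteristic $0$. By a computer enumeration of the vertices of a polytope, he proved that it has $25$ fibrations with section, modulo $\Aut(X)$ and the permutations of the six Weierstrass points.

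In this paper we remove four restrictions from that theorem. We allow every degree of polarization and every characteristic, we include fibrations without section, and we divide by $\Aut(X)$ alone. We keep the assumption that the abelian surface has no extra endomorphisms, and we do not compute Weierstrass equations. Our main result, Theorem~\ref{main}, describes the fibrations for a polarization of self-intersection $2d$ by dominant vectors of norm $4d$ in nineteen explicit lattices, which do not depend on $d$. The reducible fibers, the Mordell-Weil group and the multisection index can be read off from the vector. No computer is needed.

For $d=1$ and $p\neq 2$ we find $896$ fibrations, of which $405$ have no section. The latter add $13$ classes to Kumar's $25$. In characteristic $2$ there are $42$ fibrations if the Jacobian is ordinary, and $5$ otherwise (Theorem~\ref{principal}). As $d$ grows, the number of fibrations with section has order $d^7$, and we determine the main term (Theorem~\ref{growth}). For $p\neq2$, a fibration with section of Mordell-Weil rank $15$, the largest rank allowed by the Picard number, exists exactly when $d=14,17,18$ or $d\geq 20$ (Theorem~\ref{rank}). Finally, for $p\neq 2$ we give an elliptic parameter in every degree $d\geq2$ as a ratio of theta functions (Proposition~\ref{parameter}). Kuwata and Shioda \cite[Problem 6]{KS} asked for an elliptic parameter on these surfaces.

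The closest earlier work, besides \cite{Ku}, is that of Festi and Veniani \cite{FV}. They gave a double coset formula for the number of fibrations with section having a given frame on a complex K3 surface, and refined Kumar's $25$ classes to $491$ orbits under $\Aut(X)$. We recover this number. A related formula, and a study of isotropic vectors of higher divisibility, appear in Ma's paper \cite{Ma}. Eleven of our lattices are the frames in Oguiso's classification \cite{O} for the product of two non-isogenous elliptic curves. Six more are the frames of the Barth-Peters family \cite{FV}, and the last two are unimodular. Realizing frames as orthogonal complements is the idea of the Kneser-Nishiyama method \cite{N}. Here these nineteen lattices take the place of the Niemeier lattices, so that only one vector has to be embedded. Over $\C$, the N\'eron-Severi lattice in Section~\ref{kummer} is well known \cite{GS}, and Proposition~\ref{torelli} is a standard consequence of the Torelli theorem, used by Keum \cite{Ke} for $d=1$. For Kummer surfaces in characteristic $2$ and their automorphisms, see Katsura \cite{Ka} and Kondo and Mukai \cite{KM}.

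\section{Kummer surface}\label{kummer}

We first fix notation for an even lattice $M$. Its discriminant group $A_M=M^*/M$ carries a quadratic form $q$ with values in $\Q/2\Z$ and a bilinear form $b$ with values in $\Q/\Z$. We write $\tO(M)$ for the kernel of $O(M)\to O(A_M)$, and $W(M)\subset \tO(M)$ for the Weyl group. The norm of $x$ is $x^2$. The divisibility $\dv x=\dv_M x$ is the positive generator of the ideal $x\cdot M$. We will use the following theorem of Nikulin \cite[Theorem 1.14.2]{Ni}.

\begin{itemize}
\item[(N)] Let $M,M'$ be even indefinite lattices of the same signature, and suppose that $A_M$ can be generated by $\operatorname{rank}M-2$ elements. Then every isometry $A_M\to A_{M'}$ is induced by an isometry $M\to M'$.
\end{itemize}

Let $U$ be the hyperbolic plane and $u$ the discriminant form of $U(2)$. Let $\sG_s$ be the set of isometry classes of even positive definite lattices $M$ of rank $16$ and determinant $4^s$ such that all norms in $M^*$ are integers. We put $\sG_{-1}=\emptyset$. For $M\in\sG_s$ we have $2M^*\subset M$, so $A_M$ is a quadratic space over $\F_2$, and $A_M\cong u^s$ by Milgram's formula.

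Now let $A$ be an abelian surface over $k$ with $\End(A)=\Z$. Then $\NS(A)$ is generated by an ample class $L$, and we write $L^2=2d$. Let $X$ be the minimal resolution of $Y=A/\{\pm1\}$. Since $A$ is not supersingular, $X$ is a K3 surface, and the singularities of $Y$ are as follows (see \cite{Ka} for $p=2$). The last column defines an integer $s$.
$$
\begin{array}{lccc}
 & |A[2](k)| & \text{Singularities of } Y & s\\ \hline\hline
p\neq 2 & 16 & 16A_1 & 2\\
p=2,\ A \text{ ordinary} & 4 & 4D_4 & 1\\
p=2,\ A \text{ of $2$-rank one} & 2 & 2D_8 & 0
\end{array}
$$
We call $X$ a \textbf{generic Kummer surface} of \textbf{degree} $d$ and \textbf{type} $s$. Put $S=\NS(X)=\Pic(X)$. Let $R\subset S$ be the lattice spanned by the sixteen exceptional curves, and $K$ its primitive closure.

Choose a blow-up $\tilde A\to A$, centered over $A[2]$, on which the quotient map becomes a morphism $\pi\colon\tilde A\to X$ of degree $2$. In rational $\ell$-adic or crystalline cohomology, $\pi^*$ doubles intersection numbers and sends $R^\perp$ to classes orthogonal to the exceptional curves of $\tilde A$. Comparing dimensions gives an isomorphism
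\begin{equation}\label{comparison}
\pi^*\colon R^\perp\xrightarrow{\ \sim\ } H^2(A).
\end{equation}

\begin{proposition}\label{ns}
We have $K(-1)\in\sG_{s+1}$ and $S=K+\Z(h+\kappa)$, where $h\in K^\perp\otimes\Q$ pulls back to $L$, $h^2=d$, and $\kappa\in K^*\setminus K$. The lattice $S$ has signature $(1,16)$, and
$$A_S\cong u^s\oplus\langle \xi\rangle,\qquad \xi \text{ of order } 4d,\quad q(\xi)=\frac{1}{4d}.$$
\end{proposition}

\begin{proof}
The complement $X^\circ$ of the exceptional curves has Picard group $S/R$, and $A\setminus A[2]\to X^\circ$ is an \'etale double cover. Since $H^2(\Z/2\Z,k^*)=0$ and the dual abelian surface $\hat A$ has a divisible group of points, there are exact sequences
$$0\to\mu_2(k)\to S/R\to\Pic(A)^{\{\pm1\}}\to0,\qquad
0\to\hat A[2](k)\to\Pic(A)^{\{\pm1\}}\to\NS(A)\to0.$$
Hence $S/K\cong\NS(A)$, and $[K:R]=32,4,2$ for $s=2,1,0$. It follows that $\det K=4^{s+1}$. A lift of $L$ to $S$ has the form $h+\kappa$ with $h\perp K$ and $\kappa\in K^*$, and $h^2=L^2/2=d$.

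If $p=2$, the norms in $R^*\supset K^*$ are integers. If $p\neq2$, then $K/R$ is a $5$-dimensional code in $\frac12R/R=\F_2^{16}$, with weights divisible by $4$. A root of $K$ is effective up to sign and orthogonal to $h$, so it lies in $R$. Thus no word has weight $4$, and $K/R$ is the unique $[16,5,8]$ code, that of affine functions on $\F_2^4$. Its dual $K^*/R$ consists of the polynomial functions of degree at most $2$, which have even weight. In every case $K(-1)\in\sG_{s+1}$.

Suppose that $\kappa\in K$. Then $h$ is a line bundle of degree zero on each exceptional curve. The singularities of $Y$ are rational, so $h$ descends to $Y$ \cite{Ar}. The group scheme $A[2]$ acts on $Y$ by translations. As $H^1(Y,\sO_Y)=0$, the Picard scheme of $Y$ is the constant group $\Z$, and the action on it is trivial because it preserves ampleness. Therefore $L$ is invariant under translation by the whole group scheme $A[2]$. A line bundle with this property is a square \cite[\S23, Theorem 3]{Mu}, contrary to the choice of $L$. So $\kappa\notin K$.

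Thus $S$ is the overlattice of $\Z(2h)\oplus K$ obtained by adjoining $h+\kappa$, and $|A_S|=4d\cdot4^s$. Since $A_K\cong u^{s+1}$ is spanned by isotropic elements, we can choose an isotropic $\lambda\in A_K$ with $b(\kappa,\lambda)=1/2$. The element $\xi=h/(2d)+\lambda$ pairs integrally with $h+\kappa$, and $q(\xi)=1/(4d)$. It generates a nondegenerate cyclic subgroup of $A_S$ of order $4d$. The orthogonal complement of $\langle\kappa,\lambda\rangle\cong u$ in $A_K$ is a copy of $u^s$ in $A_S$ orthogonal to $\xi$. Counting elements finishes the proof.
\end{proof}

\section{Genus one fibrations on a generic Kummer surface}

\subsection{Automorphism group}

Let $O(S)^+$ be the stabilizer of the nef cone in $O(S)$. In positive characteristic, lifting $X$ produces automorphisms, but we must also show that $X$ has no further ones.

\begin{proposition}\label{torelli}
The image of $\Aut(X)$ in $O(S)$ consists of the elements of $O(S)^+$ that act on $A_S$ by $\pm1$.
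\end{proposition}

\begin{proof}
For a complex K3 surface of odd Picard number, the only Hodge isometries of the transcendental lattice are $\pm1$. The assertion then follows from the Torelli theorem \cite{PSS,H}. By the Lefschetz principle it holds for every K3 surface of odd Picard number in characteristic $0$.

Let $p>0$. By \eqref{comparison}, the crystalline $H^2$ of $X$ has a slope different from $1$, so $X$ has finite height. Let $\Witt$ be the ring of Witt vectors of $k$. We use two facts about K3 surfaces of finite height, valid also for $p=2$. First, $S\otimes k\to H^1(X,\Omega^1)$ is injective \cite[Proposition 10.3]{GK}. Second, $X$ lifts to $\Witt$ in such a way that the geometric generic fiber $X'$ has the same Picard lattice and nef cone, and specialization embeds $\Aut(X')$ in $\Aut(X)$ with finite index, compatibly with the actions on $S$ \cite[Theorem 2.1, Corollaries 2.4 and 4.2, end of \S6]{LM}. So every element of $O(S)^+$ acting by $\pm1$ on $A_S$ comes from $\Aut(X)$.

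Conversely, let $g\in\Aut(X)$. For $\ell\neq p$ let $T_\ell$ be the orthogonal complement of $S$ in $H^2(X,\overline\Q_\ell(1))$. Choose a finitely generated field over which $A$, $\pi$, $g$ and a basis of $S$ are defined. By \eqref{comparison}, $T_\ell$ is isomorphic as a Galois module to the primitive part of $\bigwedge^2H^1(A)(1)$. The action of $\mathrm{GSp}(H^1(A))$ on this space gives a surjection onto $SO(T_\ell)$ whose kernel consists of the scalars. As $\dim T_\ell=5$, there is a sign $\varepsilon$ such that $\varepsilon g^*\in SO(T_\ell)$. Lift $\varepsilon g^*$ to $\tilde g\in\mathrm{GSp}(H^1(A))$.

The commutator of $\tilde g$ with a Galois element is a scalar of determinant $1$, hence a fourth root of unity. So $\tilde g$ commutes with an open subgroup of the Galois group. By the theorem of Tate, Zarhin and Mori \cite[Chapter XII]{MB}, the commutant of such a subgroup is contained in $\End(A)\otimes\overline\Q_\ell=\overline\Q_\ell$. Hence $g^*=\varepsilon$ on $T_\ell$. The intersection number of the graph of $g$ with the diagonal is $2+\operatorname{tr}(g^*|S)+5\varepsilon$, so $\varepsilon$ is independent of $\ell$. The lattice $S\otimes\Z_\ell$ is primitive in the unimodular lattice $H^2(X,\Z_\ell(1))$. Therefore $g^*=\varepsilon$ on the $\ell$-part of $A_S$.

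For the $p$-part, let $T_p$ be the orthogonal complement of $S$ in $H^2_{\mathrm{cris}}(X/\Witt)$. By the Lefschetz formula, $g^*$ has trace $5\varepsilon$ on $T_p$. Some power of $g$ comes from $\Aut(X')$, which acts by $\pm1$ on the transcendental de Rham cohomology of $X'$. By the comparison isomorphism \cite{BO}, $g^*$ has finite order on $T_p$. Its five eigenvalues are roots of unity with sum $5\varepsilon$, so $g^*=\varepsilon$ on $T_p$. By the first fact above, $S\otimes\Witt$ is primitive in the unimodular lattice $H^2_{\mathrm{cris}}(X/\Witt)$. Thus $A_S\otimes\Witt\cong T_p^*/T_p$ equivariantly, and $g^*=\varepsilon$ on the $p$-part as well.
\end{proof}

\begin{corollary}\label{lines}
The genus one fibrations on $X$ modulo $\Aut(X)$ correspond bijectively to the pairs $\pm f$ of primitive isotropic vectors of $S$ modulo $\tO(S)$. The same holds with $O(S)^+$ and $O(S)$ in place of $\Aut(X)$ and $\tO(S)$.
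\end{corollary}

\begin{proof}
The nef cone is a chamber for $W(S)$, and every orbit of $\{\pm1\}\cdot W(S)$ on primitive isotropic vectors contains exactly one nef vector \cite[Chapter 8]{H}. The group $O(S)$ is the semidirect product of $\{\pm1\}\cdot W(S)$ and $O(S)^+$. By Proposition~\ref{torelli}, its subgroup $\{\pm1\}\cdot\tO(S)$ is the semidirect product of $\{\pm1\}\cdot W(S)$ and the image of $\Aut(X)$.
\end{proof}

\subsection{Elliptic divisors and sixteen-dimensional lattices}

Let $f$ be the fiber class of a genus one fibration. Its \textbf{index} is $\dv_Sf$, the greatest common divisor of the degrees of the multisections. There is a section exactly when the index is $1$. The \textbf{frame} is the positive definite lattice $(f^\perp/\Z f)(-1)$. The components of its root system are the Dynkin types of the reducible fibers \cite{SS}. The quotient of the frame by its root lattice is $\Pic^0$ of the generic fiber. Since $k(t)$ has trivial Brauer group, this is the Mordell-Weil group of the Jacobian fibration.

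We will embed $S$ in a lattice that is independent of $d$. Fix $M_0\in\sG_s$ and put
$$\Lambda=U\oplus M_0(-1),\qquad \sV=\{v\in\Lambda : v^2=-4d,\ \dv_\Lambda v=1\}.$$
The set $\sV$ is not empty, since it meets $U$. Write $S_v$ for the orthogonal complement of $v$ in $\Lambda$.

\begin{lemma}\label{embed}
For $v\in\sV$ there is a canonical decomposition $A_{S_v}=A_\Lambda\oplus\langle\xi_v\rangle$, and $S_v\cong S$. The group $\tO(\Lambda)$ is transitive on $\sV$, and the stabilizer of $v$ is $\tO(S_v)$.
\end{lemma}

\begin{proof}
Choose $w\in\Lambda$ with $w\cdot v=1$. As groups, $\Lambda=S_v\oplus\Z w$ and $\Lambda^*=(\Lambda^*\cap v^\perp)\oplus\Z w$. Hence $(\Lambda^*\cap v^\perp)/S_v=A_\Lambda$. The lattice $S_v^*$ is the orthogonal projection of $\Lambda^*$, so it is generated by $\Lambda^*\cap v^\perp$ and $w+v/(4d)$. The class $\xi_v$ of the last vector is independent of $w$, orthogonal to $A_\Lambda$, and killed by $4d$. Moreover $q(\xi_v)=1/(4d)$. This gives the decomposition, and $S_v\cong S$ follows from Proposition~\ref{ns} and (N).

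The lattice $\Lambda$ is generated by $S_v$ and a representative of $\xi_v-v/(4d)$. So an isometry $S_v\to S_{v'}$ extends by $v\mapsto v'$ to an element of $\tO(\Lambda)$ if and only if it is the identity on $A_\Lambda$ and sends $\xi_v$ to $\xi_{v'}$. Such isometries exist by (N), and for $v'=v$ they form $\tO(S_v)$.
\end{proof}

Next we classify the isotropic vectors of $\Lambda$. For each nonzero isotropic $\eta\in A_\Lambda\cong u^s$, fix an isotropic $\eta'$ with $b(\eta,\eta')=1/2$. Let $V_\eta\cong u^{s-1}$ be the orthogonal complement of $\eta$ and $\eta'$. For $\eta=0$ put $\eta'=0$ and $V_0=A_\Lambda$. For $M$ in any of the sets $\sG_j$, let $\mu(M)$ be the index of the image of $O(M)$ in $O(A_M)$.

Let $f\in\Lambda$ be primitive and isotropic, and put $e=\dv_\Lambda f$. The class $\eta=[f/e]\in A_\Lambda$ is isotropic of order $e$, so $e\in\{1,2\}$.

\begin{lemma}\label{cusps}
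With this notation, the following hold.
\begin{enumerate}
\item There is a decomposition $\Lambda=(\Z f+\Z f')\oplus M(-1)$ with $f'^2=0$, $f\cdot f'=e$, $[f'/e]=\eta'$ and $M\in\sG_{s+1-e}$.
\item For each isotropic $\eta$ of order $e$ and each $M\in\sG_{s+1-e}$, the vectors $f$ with these invariants form exactly $\mu(M)$ orbits under $\tO(\Lambda)$.
\item The stabilizer of $f$ in $\tO(\Lambda)$ induces on $f^\perp=M(-1)\oplus\Z f$ exactly the maps
$$x+cf\mapsto\gamma x+(c+a\cdot x)f,\qquad \gamma\in\tO(M),\ a\in M.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a representative $y\in\Lambda^*$ of $\eta'$ with $y\cdot f=1$. This is clear if $e=1$. If $e=2$, any representative has odd product with $f$, and we adjust it by an element of $\Lambda$. As $y^2$ is even, we may take $f'=e(y-\frac12y^2f)$. The vectors $f'/e$ and $f/e$ are dual to $f$ and $f'$, and they lie in $\Lambda^*$. Therefore $\Z f+\Z f'\cong U(e)$ is an orthogonal summand. Its complement has discriminant form $V_\eta$.

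(2) The decomposition gives an isometry $\phi\colon A_M\to V_\eta$, since $q=-q$ on these groups. The pair $(M,\phi)$ depends only on $f$. Indeed $M(-1)=f^\perp/\Z f$, and $\phi$ is obtained by lifting an element of $M^*$ to $\Lambda^*\cap f^\perp$ and taking its class in $\eta^\perp/\langle\eta\rangle=V_\eta$. Hence equivalent vectors give isomorphic pairs. Conversely, an isomorphism between the pairs of $f_1$ and $f_2$ extends by $f_1\mapsto f_2$, $f_1'\mapsto f_2'$ to an element of $\tO(\Lambda)$. Every pair occurs, by (N) applied to $U(e)\oplus M(-1)$ and $\Lambda$. Finally, there are $\mu(M)$ choices of $\phi$ modulo $O(M)$.

(3) An element of the stabilizer preserves $\phi$, so it induces some $\gamma\in\tO(M)$. Every $\gamma$ is induced by $\mathrm{id}\oplus\gamma$. An isometry that fixes $f$ and induces $\gamma=1$ is an Eichler transvection
$$E_a(y)=y+(y\cdot f)a-(y\cdot a)f-\tfrac12a^2(y\cdot f)f,\qquad a\in M(-1)\otimes\Q.$$
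It lies in $\tO(\Lambda)$ if and only if $(E_a-1)\Lambda^*\subset\Lambda$. This holds when $a\in M(-1)$, and taking $y=f'/e$ shows that the condition is necessary.
\end{proof}

\subsection{Results}

Table~\ref{lattices} lists the members of $\sG_2$, $\sG_1$ and $\sG_0$. It is verified in the Appendix. Each lattice $M$ is generated by an orthogonal sum $B$ and some glue vectors, numbered as in \cite[Chapter 4]{CS}. For $D_n$, the classes $1$ and $3$ are the spinor classes and $2$ is the vector class; this includes $D_1=\langle4\rangle$. For $A_2(2)$, class $1$ is that of a fundamental weight of $A_2$, which has order $3$ and norm $4/3$.

The table also gives generators of $\Sigma(M)=\tO(M)/W(M)$, a group of order at most $4$. Here $\sigma(x_1,x_2,x_3,x_4)=(x_2,x_1,x_3,-x_4)$. The involution $\tau$ exchanges the first summand with the second, the third with the fourth, and so on. Finally $\tau'(x_1,x_2,x_3,x_4)=(x_3,x_4,x_1,x_2)$.

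\begin{table}[ht]
$$
\begin{array}{clllccc}
 & M & B & \text{Glue} & |O(M)/W(M)| & \Sigma(M) & \mu(M)\\ \hline\hline
\sG_2 & M_1 & A_7^2D_1^2 & (2,2,2,0),\ (2,6,0,2) & 32 & -1,\sigma & 9\\
 & M_2 & A_{11}A_3A_2(2) & (2,2,1) & 24 & -1 & 6\\
 & M_3 & E_6^2A_2(2)^2 & (1,1,1,0),\ (1,2,0,1) & 288 & -1,\sigma & 1\\
 & M_4 & D_4^4 & (1,1,1,1),\ (2,2,2,2) & 144 & \tau,\tau' & 2\\
 & M_5 & D_{10}A_1^6 & (1,1,1,1,0,0,0),\ (3,0,0,0,1,1,1) & 72 & 1 & 1\\
 & M_6 & D_6^2A_1^4 & (1,1,1,1,0,0),\ (3,3,0,0,1,1) & 16 & \tau & 9\\
 & M_7 & D_8D_4^2 & (1,2,2) & 8 & 1 & 9\\
 & M_8 & E_7D_6A_1^3 & (1,2,1,1,1) & 12 & 1 & 6\\
 & M_9 & E_8D_4^2 & & 72 & 1 & 1\\
 & M_{10} & D_{12}D_4 & & 12 & 1 & 6\\
 & M_{11} & D_8^2 & & 8 & 1 & 9\\ \hline
\sG_1 & M_{12} & D_{16} & & 2 & 1 & 1\\
 & M_{13} & E_8D_8 & & 2 & 1 & 1\\
 & M_{14} & D_{12}D_4 & (1,2) & 2 & 1 & 1\\
 & M_{15} & D_8^2 & (1,1) & 2 & \tau & 2\\
 & M_{16} & E_7^2A_1^2 & (1,1,1,1) & 4 & \tau & 1\\
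 & M_{17} & A_{15}D_1 & (4,2) & 4 & -1 & 1\\ \hline
\sG_0 & M_{18} & E_8^2 & & 2 & \tau & 1\\
 & M_{19} & D_{16} & (1) & 1 & 1 & 1
\end{array}
$$
\caption{The nineteen lattices.}\label{lattices}
\end{table}

Fix simple roots in each $M$. A vector is \textbf{dominant} if its product with every simple root is nonnegative. Dominant vectors represent the $W(M)$-orbits, so $\Sigma(M)$ acts on them. Let $n_s$ be the number of nonzero isotropic elements of $u^s$; thus $n_1=2$ and $n_2=9$.

\begin{theorem}\label{main}
Let $X$ be a generic Kummer surface of degree $d$ and type $s$, over an algebraically closed field of any characteristic. The genus one fibrations on $X$ modulo $\Aut(X)$ are in bijection with the quadruples $(M,i,x,c)$, where
\begin{enumerate}
\item $M$ is a lattice of Table~\ref{lattices} lying in $\sG_s$, in which case we put $e=1$, or in $\sG_{s-1}$, in which case we put $e=2$;
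\item $i$ is an integer with $1\leq i\leq\mu(M)$ if $e=1$, and $1\leq i\leq n_s\,\mu(M)$ if $e=2$;
\item $x\in M$ is a dominant vector of norm $4d$, taken modulo $\Sigma(M)$, with $\dv x$ odd if $e=2$;
\item $c\in(\Z/(\dv x)\Z)^\times/\{\pm1\}$.
\end{enumerate}
The corresponding fibration has index $e\dv x$, and its frame is $x^\perp\subset M$. The Dynkin types of its reducible fibers are the components of the diagram of simple roots orthogonal to $x$. The Mordell-Weil group of its Jacobian is the quotient of $x^\perp$ by the span of these roots.
\end{theorem}

\begin{proof}
By Corollary~\ref{lines} and Lemma~\ref{embed}, we must classify the $\tO(\Lambda)$-orbits of pairs $(v,\pm f)$, where $v\in\sV$ and $f$ is a primitive isotropic vector orthogonal to $v$. Since $-1\in\tO(\Lambda)$, we may classify pairs $(\pm v,f)$ instead, and fix $f$ first. By Lemma~\ref{cusps}(2), the orbits of $f$ are indexed by the pairs $(M,i)$.

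Given $f$, write $v=x+cf$ with $x\in M$ and $c\in\Z$. Then $v\in\sV$ if and only if $x$ has norm $4d$ in $M$ and $\gcd(\dv x,ec)=1$. By Lemma~\ref{cusps}(3), the orbit of $v$ under the stabilizer of $f$ is given by $x$ modulo $\tO(M)$ together with $c$ modulo $\dv x$. As $-1\in\tO(M)$, changing the sign of $v$ preserves the orbit of $x$ and changes the sign of $c$. This proves the bijection.

A vector $y=\alpha f'+\beta f+m$, with $m\in M$, lies in $S_v$ exactly when $\alpha ec=m\cdot x$, the product being taken in $M$. Since $ec$ is prime to $\dv x$, the values of $\alpha$ that occur are the multiples of $\dv x$. Now $y\cdot f=e\alpha$, so the index is $e\dv x$. Setting $\alpha=0$ shows that the frame is $x^\perp$. Finally, the roots orthogonal to a dominant vector are spanned by the simple roots orthogonal to it.
\end{proof}

\section{Principal polarization}

When $d=1$, the abelian surface is the Jacobian of a genus $2$ curve. In characteristic $0$, the group generated by $\Aut(X)$ and the permutations of the Weierstrass points is $O(S)^+$ \cite[\S3.1]{Ku}. Thus Kumar's theorem counts orbits of $O(S)^+$.

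\begin{theorem}\label{principal}
Let $X$ be a generic Kummer surface of degree $1$. Every genus one fibration on $X$ has index $1$ or $2$, and modulo $\Aut(X)$ their numbers are as follows.
$$
\begin{array}{lccc}
 & \text{With section} & \text{Without section} & \text{Total}\\ \hline\hline
p\neq2 & 491 & 405 & 896\\
p=2,\ \text{ordinary} & 27 & 15 & 42\\
p=2,\ \text{$2$-rank one} & 5 & 0 & 5
\end{array}
$$
For $p\neq2$ there are exactly $38$ genus one fibrations modulo $O(S)^+$. Of these, $25$ have a section, and the other $13$ are those in Table~\ref{thirteen}.
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{lcc|lcc}
\text{Fibers} & \text{Mordell-Weil} & \text{Orbits} & \text{Fibers} & \text{Mordell-Weil} & \text{Orbits}\\ \hline\hline
A_7^2 & \Z\oplus\Z/2\Z & 45 & A_{11}A_1^2 & \Z^2\oplus\Z/2\Z & 15\\
A_{11}A_3 & \Z\oplus\Z/2\Z & 45 & E_6^2 & \Z^3 & 15\\
D_6^2A_1^2 & \Z\oplus\Z/2\Z & 45 & D_{10}A_1^4 & \Z\oplus\Z/2\Z & 15\\
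D_8D_4A_3 & \Z/2\Z & 45 & E_7D_5A_1^3 & \Z/2\Z & 15\\
E_7D_6A_1 & \Z & 45 & E_8D_4A_3 & 0 & 15\\
D_{12}A_3 & 0 & 45 & D_{11}D_4 & 0 & 15\\
D_8D_7 & 0 & 45 & & &
\end{array}
$$
\caption{The classes without section for $d=1$ and $p\neq2$: reducible fibers, Mordell-Weil group of the Jacobian, and number of $\Aut(X)$-orbits.}\label{thirteen}
\end{table}

\begin{proof}
We list the vectors $x$ of norm $4$. Their divisibility is $1$ or $2$, because norms in $M^*$ are integers. Every nonzero glue class in Table~\ref{lattices} has minimal norm $4$, so there are three possibilities.
\begin{enumerate}
\item $x$ is the sum of two roots in different summands of $B$. The roots orthogonal to a root of $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ form $A_{n-2}$, $D_{n-2}A_1$, $A_5$, $D_6$, $E_7$ respectively.
\item $x$ lies in one summand. Each of $A_n$ ($n\geq3$), $E_6$, $E_7$, $E_8$ has one dominant vector of norm $4$, with orthogonal root system $A_{n-4}A_1^2$, $D_4$, $D_5A_1$, $D_7$ respectively. For $D_n$ with $n\geq6$ there are two, giving $D_{n-1}$ and $D_{n-4}A_3$. For $D_4$ there are three, each giving $A_3$. The lattices $D_1$ and $A_2(2)$ have $2$ and $6$ vectors of norm $4$.
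\item $x$ is a minimal vector of a nonzero glue class. Its component in each root summand is zero or a minuscule weight, and a minuscule weight removes the corresponding node of the Dynkin diagram. A nonzero component in $D_1$ or $A_2(2)$ can be chosen in $2$ or $3$ ways respectively.
\end{enumerate}
Here $D_2=A_1^2$, and $A_j$ is empty for $j\leq0$. The divisibility is $2$ exactly when $x/2$ pairs integrally with $B$ and with the glue vectors. Dividing by $\Sigma(M)$ gives Table~\ref{normfour}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|>{\raggedright\arraybackslash}p{8.4cm}|>{\raggedright\arraybackslash}p{3.9cm}|}\hline
$M$ & $\mu$ & $\dv x=1$ & $\dv x=2$\\ \hline\hline
$M_1$ & 9 & $A_7A_3A_1^2$, $A_5^2$, $4\tm A_5^2A_1^2$, $A_3^4$, $2\tm A_7A_3^2$ & $2\tm A_7^2$\\ \hline
$M_2$ & 6 & $A_7A_3A_1^2$, $A_9A_1$, $3\tm A_9A_1^3$, $3\tm A_7A_3^2$, $A_5^2A_1^2$ & $A_{11}A_1^2$, $3\tm A_{11}A_3$\\ \hline
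$M_3$ & 1 & $E_6D_4$, $A_5^2$, $6\tm D_5^2$, $9\tm E_6D_5$ & $6\tm E_6^2$\\ \hline
$M_4$ & 2 & $3\tm D_4^3A_3$, $3\tm D_4^2A_1^6$, $3\tm A_3^4$ & \\ \hline
$M_5$ & 1 & $D_9A_1^6$, $D_6A_3A_1^6$, $6\tm D_8A_1^6$, $9\tm D_{10}A_1^4$, $D_9$, $2\tm A_9A_1^3$ & $6\tm D_{10}A_1^4$\\ \hline
$M_6$ & 9 & $D_6D_5A_1^4$, $D_6A_3A_1^6$, $D_4^2A_1^6$, $4\tm D_6D_4A_1^4$, $2\tm D_6^2A_1^2$, $D_5^2$, $2\tm A_5^2A_1^2$ & $2\tm D_6^2A_1^2$\\ \hline
$M_7$ & 9 & $D_7D_4^2$, $D_4^3A_3$, $4\tm D_8D_4A_3$, $2\tm D_6D_4A_1^4$, $D_8A_1^6$, $A_7A_3^2$ & $2\tm D_8D_4A_3$\\ \hline
$M_8$ & 6 & $D_6D_5A_1^4$, $E_7A_3A_1^5$, $D_6D_4A_1^4$, $3\tm D_6^2A_1^2$, $3\tm E_7D_4A_1^3$, $E_6D_5$ & $E_7D_5A_1^3$, $3\tm E_7D_6A_1$\\ \hline
$M_9$ & 1 & $D_7D_4^2$, $2\tm E_7D_4A_1^3$, $E_8A_1^6$ & $6\tm E_8D_4A_3$\\ \hline
$M_{10}$ & 6 & $D_8D_4A_3$, $D_{10}A_1^4$ & $D_{11}D_4$, $3\tm D_{12}A_3$\\ \hline
$M_{11}$ & 9 & $2\tm D_8D_4A_3$, $D_6^2A_1^2$ & $2\tm D_8D_7$\\ \hline\hline
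$M_{12}$ & 1 & $D_{12}A_3$ & $D_{15}$\\ \hline
$M_{13}$ & 1 & $D_8D_7$, $E_8D_4A_3$, $E_7D_6A_1$ & $E_8D_7$\\ \hline
$M_{14}$ & 1 & $D_{11}D_4$, $D_8D_4A_3$, $2\tm D_{12}A_3$, $D_{10}A_1^4$, $A_{11}A_3$ & $D_{12}A_3$\\ \hline
$M_{15}$ & 2 & $D_8D_7$, $D_8D_4A_3$, $D_6^2A_1^2$, $A_7^2$ & \\ \hline
$M_{16}$ & 1 & $E_7D_5A_1^3$, $D_6^2A_1^2$, $2\tm E_7D_6A_1$, $E_6^2$ & $E_7^2$\\ \hline
$M_{17}$ & 1 & $A_{11}A_1^2$, $2\tm A_{11}A_3$, $A_7^2$ & $A_{15}$\\ \hline\hline
$M_{18}$ & 1 & $E_8D_7$, $E_7^2$ & \\ \hline
$M_{19}$ & 1 & $D_{15}$, $D_{12}A_3$, $A_{15}$ & \\ \hline
\end{tabular}
\medskip
\caption{Root systems of $x^\perp$ for $x^2=4$. A prefix $n\tm$ means that there are $n$ orbits under $\tO(M)$.}\label{normfour}
\end{table}

Weighted by $\mu$, the numbers of orbits of divisibility $1$ and $2$ in $\sG_2$ are
\begin{align*}
81+54+17+18+20+108+90+60+4+12+27&=491,\\
18+24+6+0+6+18+18+24+6+24+18&=162.
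\end{align*}
For $\sG_1$ they are $27$ and $5$, and for $\sG_0$ they are $5$ and $0$. By Theorem~\ref{main}, the numbers of fibrations without section are $162+9\cdot27=405$, $5+2\cdot5=15$ and $0$.

Now let $p\neq2$. By Corollary~\ref{lines}, the $O(S)^+$-orbits depend only on the lattice $S$, which is independent of $p$. So there are $25$ orbits with section, by \cite[Theorem 2]{Ku}.

Let $f\in S=S_v$ have index $2$, and let $\eta$ be the class of $f/2$ in $A_S=A_\Lambda\oplus\langle\xi_v\rangle$. We have $e=2$ if and only if $\eta\in A_\Lambda$. In that case $r=\eta'+2\xi_v$ has order $2$ and $q(r)=1$, so $y\mapsto y+2b(y,r)r$ is an isometry of $A_S$. It sends $\eta$ to $\eta+r\notin A_\Lambda$, and it lifts to $O(S)$ by (N). Hence every $O(S)$-orbit of index $2$ contains a vector with $e=1$.

For $e=1$, the pair $(S,f)$ is isomorphic to $((x+f)^\perp,f)$ inside $U\oplus M(-1)$. It therefore depends only on $M$ and the $O(M)$-orbit of $x$. The last column of Table~\ref{normfour} has $13$ entries for $\sG_2$. Each entry is a single $O(M)$-orbit, by the description of $O(M)$ in the Appendix, and their root systems are distinct. So there are exactly $13$ classes.

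The numbers of $\Aut(X)$-orbits in Table~\ref{thirteen} are obtained by adding the contributions of $\sG_2$ and $\sG_1$ for each root system. The Mordell-Weil rank is $15$ minus the rank of the root system. The torsion subgroup consists of the glue classes that meet its rational span.
\end{proof}

\begin{remark}
The same enumeration can be done for any $d$. As an illustration, which is not used below, we record the outcome in norm $8$ and omit the lists. For $M_1,\dots,M_{17}$ the numbers of $\tO(M)$-orbits of divisibility $1$ are
$$42,\ 56,\ 102,\ 34,\ 89,\ 55,\ 36,\ 42,\ 20,\ 8,\ 9;\qquad 2,\ 7,\ 12,\ 8,\ 13,\ 10.$$
For $M_1,\dots,M_{11}$ the numbers of divisibility $2$ are $11$, $14$, $19$, $10$, $25$, $13$, $13$, $17$, $12$, $5$, $7$. For $d=2$ and $p\neq2$ this gives $2193$ fibrations with section and $1228$ without.
\end{remark}

\section{Polarizations of large degree}

By Theorem~\ref{main}, fibrations with section come from vectors of divisibility $1$ in the lattices of $\sG_s$. Let
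$$\mathfrak m=\sum_{\Omega\in\sG_0}\frac1{|O(\Omega)|}=\frac{691}{277667181515243520000}.$$

\begin{theorem}\label{growth}
Put $c_0=1$, $c_1=16510$ and $c_2=274594320$. Modulo automorphisms, the number of fibrations with section on a generic Kummer surface of degree $d$ and type $s$ is
$$480\,\mathfrak m\,c_s\,(2d)^7\prod_{\ell\mid 2d}(1+\ell^{-7})+O(d^{13/2}),$$
where $\ell$ runs over primes. All but $O(d^{13/2})$ of them have Mordell-Weil group $\Z^{15}$.
\end{theorem}

\begin{proof}
Let $r(M)$ be the number of vectors of norm $4d$ and divisibility $1$ in $M$. Count each fibration with weight $1/|\tO(M)_x|$, where $\tO(M)_x$ is the stabilizer of $x$. The weighted total is
\begin{equation}\label{weighted}
\sum_{M\in\sG_s}\frac{\mu(M)\,r(M)}{|\tO(M)|}=|O(u^s)|\sum_{M\in\sG_s}\frac{r(M)}{|O(M)|}.
\end{equation}
The vectors with nontrivial stabilizer lie in finitely many sublattices of rank $15$, independent of $d$. A positive definite lattice of rank $15$ has $O(d^{13/2})$ vectors of norm $4d$. So \eqref{weighted} differs from the true count by $O(d^{13/2})$. A vector with trivial stabilizer is orthogonal to no root, which gives the last assertion.

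We evaluate \eqref{weighted} by Lemma~\ref{double} of the Appendix, and use its notation. A vector $x\in\Omega$ lies in $\Omega_P$ and has divisibility $1$ there if and only if $x$ is primitive in $\Omega$, $\bar x\perp P$ and $\bar x\notin P$. If $x$ is primitive of norm $4d$, then $\bar x$ is nonzero and singular. The admissible $P$ are then the lifts of the totally singular $s$-dimensional subspaces of $\bar x^\perp/\langle\bar x\rangle$, and there are $2^s\nu_s(14)$ of them.

Both lattices $\Omega\in\sG_0$ have $480\sigma_7(n)$ vectors of norm $2n$. By M\"obius inversion, $480\,n^7\prod_{\ell\mid n}(1+\ell^{-7})$ of these are primitive. So \eqref{weighted} equals the stated main term, with
$$c_s=|O(u^s)|\cdot 2^s\nu_s(14)/\nu_s(2s).$$
For $s=0,1,2$ we have $|O(u^s)|=1,2,72$, $\nu_s(14)=1,8255,5720715$ and $\nu_s(2s)=1,2,6$.
\end{proof}

For $d=1$ and $p\neq 2$ the largest Mordell-Weil rank is $6$. We now determine when rank $15$ occurs.

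\begin{theorem}\label{rank}
Let $p\neq2$. A generic Kummer surface of degree $d$ has a fibration with section of Mordell-Weil rank $15$ if and only if $d\in\{14,17,18\}$ or $d\geq20$.
\end{theorem}

\begin{proof}
We need a dominant vector $x$ of norm $4d$ and divisibility $1$ in some $M\in\sG_2$, orthogonal to no root. Its projection to the span of the roots is the Weyl vector $\rho$ plus a dominant weight, so $x^2\geq\rho^2$. A component of rank $n$ and Coxeter number $t$ contributes $nt(t+1)/12$ to $\rho^2$. This gives $\rho^2=56$ for $M_4$, and $\rho^2\geq84$ for the other ten lattices.

Suppose that $d\leq19$, so that $M=M_4$. The Weyl vector $\rho_0=(3,2,1,0)$ of $D_4$ lies in $D_4$, and $(\rho_0+\lambda)^2\geq21$ for every nonzero dominant weight $\lambda$. A nonzero glue class would therefore force $x^2\geq84$. Hence $x\in D_4^4$. The norms of the vectors of $D_4$ orthogonal to no root are the even sums of four distinct squares, where $0$ is allowed. Those not exceeding $76-3\cdot14=34$ are $14$, $26$ and $30$. It follows that $4d\in\{56,68,72\}$.

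Conversely, a vector of $D_4^4$ with a component equal to $\rho_0$ has divisibility $1$. By a theorem of Pall \cite{P}, every positive integer congruent to $2$ modulo $4$ is a sum of four distinct squares, except for $2$, $6$, $10$, $18$, $22$, $34$, $58$ and $82$. So for $d\geq14$ we may take $x=(\rho_0,\rho_0,\rho_0,y)$ with $y^2=4d-42$, unless $d\in\{15,16,19,25,31\}$. For $d=25$ and $d=31$ we use $100=14+14+26+46$ and $124=14+14+46+50$.
\end{proof}

\section{An elliptic parameter in every degree}

Let $p\neq2$. Write $N_a$ for the exceptional curve over $a\in A[2]$, and let $h$ be as in Proposition~\ref{ns}. Elliptic parameters for $d=1$ are given in \cite{Ku}.

\begin{proposition}\label{parameter}
Let $m_a\geq0$ be integers such that $\sum m_a^2=2d$ and $f=h-\frac12\sum m_aN_a$ lies in $S$. Then $f$ is the fiber class of a genus one fibration, and $N_a$ is a section whenever $m_a=1$. For every $d\geq2$ there is such a choice with some $m_a=1$.
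\end{proposition}

\begin{proof}
The class $f$ is isotropic and generates $S/K$, so it is primitive. It is effective because $f\cdot h>0$, and $f\cdot N_a=m_a$. Suppose that $f\cdot C<0$ for a $(-2)$-curve $C$. Then $C$ is not exceptional, so $C-nf\in K$ for some $n\geq1$. But $(C-nf)^2=-2-2n\,f\cdot C\geq0$, and $K$ is negative definite. So $C=nf$, which is absurd. Hence $f$ is nef.

The class of $\kappa$ in $K^*/R$ is a function of degree exactly $2$ on $\F_2^4$. After adding an affine function and changing coordinates, it is $z_1z_2$ or $z_1z_2+z_3z_4$. Its support then has $j=4$ or $j=6$ points. Since $S$ is even, $2d-j$ is divisible by $4$, and so it is nonnegative for $d\geq2$. Write $(2d-j)/4=r_1^2+\dots+r_4^2$ with $r_i\geq 0$. Take $m_a=1$ on the support, $m_a=2r_1,\dots,2r_4$ at four other points, and $m_a=0$ elsewhere.
\end{proof}

The class $f$ pulls back to a symmetric line bundle on $A\setminus A[2]$, which extends to a bundle of class $L$ on $A$. Its sections on $X$ are the theta functions of one parity for this bundle that vanish to order at least $m_a$ at each $a$. By the proposition they form a space of dimension $2$, and the ratio of two independent ones is an elliptic parameter.

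\section{Appendix}

Here we verify Table~\ref{lattices}.

\subsection{Isometry groups}

For each row, the discriminant forms of the summands \cite[Chapter 4]{CS} show that the glue group is isotropic, that $M$ has the required determinant, and that the classes orthogonal to the glue have integral norms. Every nonzero glue class has minimal norm $4$, and none is supported on the summands $D_1$ or $A_2(2)$. Thus $B$ is the sum of the root lattice of $M$ and its orthogonal complement. Consequently $O(M)$ is the stabilizer of the glue group in $O(B)$. This gives the following groups $G=O(M)/W(M)$ for $\sG_2$.
\begin{itemize}
\item For $M_1$, the group $G$ is generated by $-1$, $\sigma$, the sign changes of the two summands $D_1$, and the map $(x_1,x_2,x_3,x_4)\mapsto(x_1,-x_2,x_4,x_3)$.
\item For $M_2$, it is the product of $\{\pm1\}$, the diagram automorphisms of $A_3$, and the Weyl group of $A_2$.
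\item For $M_3$, restriction gives an isomorphism $G\cong O(A_2(2)^2)$.
\item For $M_4$, it is $S_4\times S_3$, where $S_3$ acts by simultaneous diagram automorphisms.
\item For $M_5$, it is the group $S_3\wr S_2$ of permutations preserving the division of $A_1^6$ into two triples. For $M_6$, it is the product of $\langle\tau\rangle$ and the analogous group $S_2\wr S_2$. In both cases, exchanging the two blocks also exchanges the spinor classes.
\item For $M_7$ and $M_{11}$ it is $S_2\wr S_2$, for $M_8$ and $M_{10}$ it is $S_3\times S_2$, and for $M_9$ it is $S_3\wr S_2$. These act by diagram automorphisms.
\end{itemize}

The elements listed under $\Sigma(M)$ fix each class orthogonal to the glue, modulo the glue, so they act trivially on $A_M$. We check that the quotient of $G$ by these elements acts faithfully. The group $O(u^2)=S_3\wr S_2$ permutes the six elements with $q=1$, which form two mutually orthogonal triples. If $x$ has norm $4$ and divisibility $2$, the reflection in $x$ transposes the two other members of the triple containing $[x/2]$.

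For $M\neq M_4$, the quotient in question is $S_2\wr S_2$, $S_3\times S_2$ or $S_3\wr S_2$. Its two commuting symmetric factors are generated by such reflections, and they act faithfully on the two different triples. In the wreath products, the remaining generator exchanges the triples. So the action is faithful. For $M_4$, we have $A_M=Q\otimes A_{D_4}$, where $Q$ is the even weight code of length $4$ modulo $(1,1,1,1)$. The kernel of the action of $S_4\times S_3$ is the Klein four-group $\langle\tau,\tau'\rangle$.

For $\sG_1$, the group $O(u)$ has order $2$, and a reflection of the same kind acts nontrivially. In each case $G$ is generated by the listed elements and one such reflection, except that $G=\langle\tau\rangle$ for $M_{15}$. Finally, $\sG_0=\{E_8^2,D_{16}^+\}$ by Witt's theorem, and the isometry groups are classical \cite{CS}. This determines $\Sigma(M)$, and $\mu(M)=|O(A_M)|\,|\Sigma(M)|/|G|$.

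\subsection{Completeness of the list}

Let $\nu_s(2n)$ be the number of totally singular $s$-dimensional subspaces of the split quadratic space of dimension $2n$ over $\F_2$. Then
$$\nu_0(2n)=1,\qquad \nu_1(2n)=(2^n-1)(2^{n-1}+1),\qquad \nu_2(2n)=\nu_1(2n)\,\nu_1(2n-2)/3.$$
For $\Omega\in\sG_0$, equip $\Omega/2\Omega$ with the split form $\bar y\mapsto y^2/2 \bmod 2$. For a subspace $P$, put $\Omega_P=\{y\in\Omega:\bar y\perp P\}$.

\begin{lemma}\label{double}
For every function $F\colon\sG_s\to\Q$ we have
$$\nu_s(2s)\sum_{M\in\sG_s}\frac{F(M)}{|O(M)|}=\sum_{\Omega\in\sG_0}\frac{1}{|O(\Omega)|}\sum_PF(\Omega_P),$$
where $P$ runs over the totally singular $s$-dimensional subspaces of $\Omega/2\Omega$.
\end{lemma}

\begin{proof}
Since $\Omega_P^*=\{y/2:\bar y\in P\}$, the lattice $\Omega_P$ lies in $\sG_s$ exactly when $P$ is totally singular of dimension $s$. A sublattice $M\subset\Omega$ belonging to $\sG_s$ contains $2M^*\supset2\Omega$, so it equals $\Omega_P$ for a unique $P$. On the other hand, each $M\in\sG_s$ has $\nu_s(2s)$ even unimodular overlattices, one for each maximal isotropic subgroup of $A_M$. Both sides are therefore the sum of $F(M)/|O(M)\cap O(\Omega)|$ over the isomorphism classes of pairs $M\subset\Omega$.
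\end{proof}

Take $F=1$ and put $D=691/\mathfrak m$. The lemma says that the numbers $\nu_s(2s)D/|O(M)|$, for $M\in\sG_s$, add up to $691\,\nu_s(16)$. For $M_{12},\dots,M_{17}$ these numbers are
$$405,\quad 77220,\quad 1474200,\quad 10424700,\quad 4118400,\quad 6635520,$$
with sum $22730445=691\cdot32895=691\,\nu_1(16)$. For $M_1,\dots,M_{11}$ they are
\begin{gather*}
32024678400,\quad 6038323200,\quad 2152550400,\quad 8513505000,\quad 194594400,\\
12259447200,\quad 1094593500,\quad 259459200,\quad 900900,\quad 737100,\quad 7818525,
\end{gather*}
with sum $62546607825=691\cdot90516075=691\,\nu_2(16)$. Within each $\sG_s$ the listed lattices have distinct root systems. Hence Table~\ref{lattices} is complete.

\end{document}
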